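\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intii}{\int_{-\infty}^{\infty}}

\begin{document}

\title{Multiplicities of Maass form eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F72 (primary), 11L05, 58J50 (secondary).}
\keywords{Maass form, eigenvalue multiplicity, Weyl's law, Kuznetsov trace formula.}

\begin{abstract}
Cartier conjectured that every cuspidal eigenvalue of the Laplacian on the modular surface is simple. The known bounds on multiplicities come from counting spectral parameters in a window of width about $1/\log T$ at height $T$, using a test function whose Fourier transform has compact support. The Selberg trace formula evaluates this count for support in $(-2,2)$, and in 2002 Sarnak reached $(-4,4)$ with the Kuznetsov formula. We prove unconditionally that the count obeys Weyl's law for support in $(-6,6)$, outside a sparse set of windows. It follows that at least $(3/\pi-o(1))T\log T$ distinct spectral parameters lie below $T$, and that almost every form has multiplicity at most $(\pi/18+o(1))t/\log t$. Sarnak's range gives the constants $2/\pi$ and $\pi/12$. We also improve the number of distinct parameters in every interval $[T,T+T^{\theta}]$ with $0<\theta\le 1$. The orders of magnitude are unchanged, and the conjecture remains open.
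\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

About $T^2/12$ Maass cusp forms for $\SL_2(\Z)$ have Laplace eigenvalue $1/4+t^2$ with $0<t\le T$. Cartier \cite{Ca} conjectured that these eigenvalues are all different; see \cite{Sa2} for the evidence and for the role of this question in arithmetic quantum chaos. Very little is known. If $m(t)$ is the multiplicity of $1/4+t^2$, then $m(t)\ll t/\log t$, just as on a compact hyperbolic surface \cite{Be}, and arithmetic has so far improved only the implied constant. That constant is governed by the following statistic.

\begin{defn}
Let $\phi$ be a Schwartz function whose Fourier transform is compactly supported, and let $t\in[T,2T]$. The \textbf{smoothed eigenvalue counts} at $t$ are
\begin{equation}
D^{\pm}(t;\phi,T)\ :=\ \sum_{j:\ \epsilon_j=\pm1}\phi\left(\frac{\log T}{2\pi}(t_j-t)\right),
\end{equation}
where $t_j>0$ runs through the spectral parameters with multiplicity, and $\epsilon_j$ is the parity of the $j$th form.
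\end{defn}

The parameters of each parity have mean density $t/12$ near $t$, so Weyl's law predicts
\begin{equation}\label{prediction}
D^{\pm}(t;\phi,T)\ =\ \left(\widehat{\phi}(0)+o(1)\right)\frac{\pi t}{6\log T}.
\end{equation}
If \eqref{prediction} holds at $t$ for all $\phi$ with $\supp(\widehat\phi)\subset(-\eta,\eta)$, then $m(t)\le(\frac{\pi}{3\eta}+o(1))t/\log t$; we recall the deduction in \S\ref{sec:cor}. The problem is thus to make $\eta$ large.

Estimating the closed geodesics in the Selberg trace formula trivially allows $\eta=2$. Sarnak \cite{Sa1} (see also Li and Sarnak \cite{LiS}) observed that the Kuznetsov formula and Weil's bound double this range. In our normalization he reaches $\eta=4$, which gives $m(t)\le(\pi/12+o(1))t/\log t$ and at least $(2/\pi-o(1))T\log T$ distinct parameters up to $T$. We know of no later improvement of either bound. The fluctuations of eigenvalue counts have been studied by Luo and Sarnak \cite{LuS}, Rudnick \cite{Ru}, and in \cite{Sa1,LiS}, in windows no shorter than these. In this paper we establish \eqref{prediction} for support up to $(-6,6)$, apart from an exceptional set whose size we bound.

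\subsection{Background and Notation}

We write $e(x)=\exp(2\pi ix)$ and $\widehat{f}(\xi)=\intii f(x)e(-x\xi)\,dx$. The number of divisors of $n$ is $\tau(n)$, and $\tau_{ir}(n)=\sum_{ab=n}(a/b)^{ir}$. The letter $\eps$ stands for an arbitrarily small positive number. Implied constants may depend on $\eps$, on $\phi$, and on the other fixed parameters, but never on $T$ or $t$. We always take $T$ large.

For the facts below we refer to \cite{IK,Mo}. Let $\{u_j\}$ be an orthonormal basis of Hecke--Maass cusp forms for $\SL_2(\Z)$, with Laplace eigenvalues $1/4+t_j^2$, Hecke eigenvalues $\lambda_j(n)$, and $u_j(-\bar z)=\epsilon_ju_j(z)$. All the $t_j$ are real and exceed $1$, and $|\lambda_j(n)|\le\tau(n)\sqrt n$. Weyl's law for each parity (see \cite{Ve}) reads
\begin{equation}\label{weyl}
\#\{j:\ t_j\le K,\ \epsilon_j=\pm1\}\ =\ \frac{K^2}{24}+O(K\log K)\qquad(K\ge2).
\end{equation}
We let $m^{\pm}(t)$ be the number of $j$ with $t_j=t$ and $\epsilon_j=\pm1$, so that $m=m^++m^-$.

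The symmetric square $L$-function
\begin{equation}
L(s,\sym^2u_j)\ =\ \zeta(2s)\sum_{n\ge1}\lambda_j(n^2)n^{-s}
\end{equation}
is entire \cite{GJ}. It satisfies the convexity bound (see \cite{Li})
\begin{equation}\label{convexity}
L(1/2+iy,\sym^2u_j)\ \ll\ \left((1+|y|)(t_j+|y|)^2\right)^{1/4+\eps}.
\end{equation}
If $u_j(x+iy)=\sqrt y\sum_{n\ne0}\rho_j(n)K_{it_j}(2\pi|n|y)e(nx)$, then the harmonic weight of $u_j$ is
\begin{equation}\label{weight}
\omega_j\ :=\ \frac{|\rho_j(1)|^2}{\cosh(\pi t_j)}\ =\ \frac{2}{L(1,\sym^2u_j)}.
\end{equation}
Finally, the Kloosterman sums $S(m,\pm1;c)$ are real, and Weil's bound is
\begin{equation}\label{weil}
|S(m,\pm1;c)|\ \le\ \tau(c)\sqrt c.
\end{equation}

\subsection{Main results}

One expects \eqref{prediction} for every $t$ and every compact support, which would give $m(t)=o(t/\log t)$. We prove the following.

\begin{thm}\label{main}
Fix $4\le\eta<6$, $0<\delta\le1/10$, and a Schwartz function $\phi$ with $\supp(\widehat\phi)\subset(-\eta,\eta)$. For each large $T$ there is a set $\mathcal{E}_T$, a union of
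\begin{equation}
O\left(T^{\eta/2-2+3\delta}\right)
\end{equation}
intervals of length $1$, such that for both signs and all $t\in[T,2T]\setminus\mathcal{E}_T$ we have
\begin{equation}
D^{\pm}(t;\phi,T)\ =\ \frac{\pi t}{6\log T}\,\widehat\phi(0)+O\left(T^{1-\delta/3}\right).
\end{equation}
\end{thm}

Our first application has no exceptional set.

\begin{cor}\label{distinct}
Fix $0<\theta\le1$ and a parity. As $T\to\infty$, the forms of that parity have at least
\begin{equation}
\left(\frac{2+\theta}{\pi}-o(1)\right)T^{\theta}\log T
\end{equation}
distinct spectral parameters in $[T,T+T^{\theta}]$. In particular, they have at least $(3/\pi-o(1))T\log T$ distinct spectral parameters up to $T$.
\end{cor}

The second says that few eigenvalues come close to Sarnak's bound. The trivial estimate for the number below is $O(T\log T)$.

\begin{cor}\label{multiplicity}
Fix $\pi/18<\kappa\le\pi/12$. The number of distinct spectral parameters $t\le T$ with $m(t)\ge\kappa t/\log t$ is
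\begin{equation}
O\left(T^{\frac{\pi}{6\kappa}-2+\eps}\right).
\end{equation}
Consequently $m(t_j)\le(\pi/18+o(1))t_j/\log t_j$ along a set of $j$ of density one.
\end{cor}

The third is the corresponding statement for large gaps.

\begin{cor}\label{gaps}
Fix $\pi/3<\beta\le\pi/2$ and a parity. The number of pairs $t'<t''\le T$ of consecutive spectral parameters of that parity with $t''-t'\ge\beta/\log t'$ is $O(T^{\pi/\beta-2+\eps})$.
\end{cor}

These results fall far short of Cartier's conjecture. They improve constants rather than orders of magnitude, and they do not exclude a sparse sequence of eigenvalues attaining the constant $\pi/12$.

\subsection{Outline of proof}

We start from the Kuznetsov formula, as in \cite{Sa1,LiS}. It counts forms with the weights $\omega_j$, which we cancel by inserting a short Dirichlet polynomial approximating $L(1,\sym^2u_j)$. This device is due to Iwaniec \cite{Iw} and Kowalski and Michel \cite{KM}. Jutila's large sieve shows that the approximation is good in all but very few windows.

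A contour shift then shows that only moduli up to about $C=T^{\eta/2-1}$ contribute. What is left is essentially $T^{1/2}$ times a local average of
\begin{equation}
\sum_{c\le C}\frac{S(n^2,\pm1;c)}{c^{1+2ir}},\qquad r\approx t,
\end{equation}
and we need this sum to be smaller than $T^{1/2}$. Weil's bound gives about $C^{1/2}$, which is the source of Sarnak's range $C<T$. The variance computations of \cite{Sa1,LiS} also lie in that range, where the diagonal dominates. We need only an upper bound for the mean square, and the mean value theorem gives about $1+C/T$ for any $C$. This suffices as long as $C<T^2$, that is, for $\eta<6$. Mean squares of related sums have been used for the prime geodesic theorem in \cite{CG,BBHM}.

\section{Calculating the smoothed eigenvalue count}

Until the end of \S\ref{sec:proof}, we keep $\eta$, $\delta$ and $\phi$ as in Theorem \ref{main}. For $t\in[T,2T]$ define the even entire function
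\begin{equation}
h_t(r)\ :=\ \phi\left(\frac{\log T}{2\pi}(r-t)\right)+\phi\left(\frac{\log T}{2\pi}(-r-t)\right).
\end{equation}
Fourier inversion and integration by parts give, for real $u,y$ and every $A>0$,
\begin{equation}\label{hbound}
h_t(u+iy)\ \ll_A\ T^{\eta|y|}\left(1+\big||u|-t\big|\right)^{-A}.
\end{equation}
Let $v$ run through the integers for which $I_v:=[v,v+1]\cap[T,2T]$ is non-empty. We use two consequences of \eqref{hbound} for real $r$:
\begin{align}
h_t(r)\ &\ll\ \left(1+\big||r|-v\big|\right)^{-2}&&\text{if } t\in I_v,\label{hlocal}\\
h_t(r)\ &\ll_A\ (T+|r|)^{-A}&&\text{if } |r|\notin[T/2,3T].\label{hfar}
\end{align}
For $a\in\{0,1\}$ put $\Sigma_a(t):=\sum_j\epsilon_j^ah_t(t_j)$. By \eqref{weyl} the second term of $h_t$ contributes $O(1)$ to this sum, so
\begin{equation}\label{parity}
D^{\pm}(t;\phi,T)\ =\ \tfrac12\left(\Sigma_0(t)\pm\Sigma_1(t)\right)+O(1).
\end{equation}

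We need two results from spectral theory. Write $J^{(0)}_\nu=J_\nu$ and $J^{(1)}_\nu=I_\nu$ for the usual Bessel functions, so that
\begin{equation}\label{series}
J^{(a)}_\nu(x)\ =\ \sum_{k\ge0}\frac{(-1)^{(a+1)k}(x/2)^{2k+\nu}}{k!\,\Gamma(k+1+\nu)}.
\end{equation}

\begin{thm}[Kuznetsov formula; \cite{Ku}, {\cite[Theorems 2.2 and 2.4]{Mo}}]\label{kuznetsov}
Let $h$ be even and holomorphic in $|\mathrm{Im}\,r|\le1$, with $h(r)\ll(1+|r|)^{-3}$ there. For $m\ge1$ and $a\in\{0,1\}$,
\begin{align}
\sum_j\epsilon_j^a\omega_j\lambda_j(m)h(t_j)\ &=\ \frac{\mathbf{1}_{a=0}\mathbf{1}_{m=1}}{\pi^2}\intii r\tanh(\pi r)h(r)\,dr-\frac1\pi\intii\frac{\tau_{ir}(m)h(r)}{|\zeta(1+2ir)|^2}\,dr\nonumber\\
&\qquad+\frac{2i}{\pi}\sum_{c\ge1}\frac{S(m,(-1)^a;c)}{c}\intii J^{(a)}_{2ir}\left(\frac{4\pi\sqrt m}{c}\right)\frac{rh(r)}{\cosh(\pi r)}\,dr.
\end{align}
\end{thm}

The case $a=1$ is usually stated with the kernel $\frac{4}{\pi^2}r\sinh(\pi r)K_{2ir}$. The form above follows from $K_\nu=\frac{\pi}{2}(I_{-\nu}-I_\nu)/\sin(\pi\nu)$ and the evenness of $h$.

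\begin{thm}[Spectral large sieve; \cite{Ju}]\label{sieve}
For $1\le\Delta\le K$, $N\ge1$ and any complex numbers $\alpha_n$,
\begin{equation}
\sum_{K\le t_j\le K+\Delta}\omega_j\Big|\sum_{n\le N}\alpha_n\lambda_j(n)\Big|^2\ \ll\ (KN)^{\eps}(K\Delta+N)\sum_{n\le N}|\alpha_n|^2.
\end{equation}
\end{thm}

Taking $N=\Delta=1$ gives
\begin{equation}\label{mass}
\sum_{K\le t_j\le K+1}\omega_j\ \ll\ K^{1+\eps}.
\end{equation}

We now express $\Sigma_a(t)$ through sums to which Theorem \ref{kuznetsov} applies. Set $X:=T^{1+\delta}$ and
\begin{equation}
b_n\ :=\ \frac1n\sum_{d\ge1}\frac{\exp(-d^2n/X)}{d^2}.
\end{equation}
Then
\begin{equation}\label{bn}
0<b_n\le\frac{\zeta(2)}{n}e^{-n/X}\qquad\text{and}\qquad b_1=\zeta(2)+O(X^{-1/2}),
\end{equation}
the latter because $1-e^{-d^2/X}\le\min(1,d^2/X)$.

\begin{lem}\label{removal}
There are numbers $W(v)\ge0$ with $\sum_vW(v)^2\ll T^{2+2\delta+\eps}$ such that, for $t\in I_v$ and $a\in\{0,1\}$,
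\begin{equation}
\Sigma_a(t)\ =\ \frac12\sum_{n\le T^{\delta}}b_n\sum_j\epsilon_j^a\omega_j\lambda_j(n^2)h_t(t_j)+O\left(T^{1-\delta/3}+W(v)\right).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{hfar}, \eqref{weyl}, \eqref{mass} and the trivial bound on $\lambda_j(n^2)$, the terms with $t_j\notin[T/2,3T]$ contribute $O(1)$ to both sides. Assume from now on that $t_j\in[T/2,3T]$. Mellin inversion gives
\begin{equation}
\sum_{n\ge1}b_n\lambda_j(n^2)\ =\ \frac1{2\pi i}\int_{(2)}L(1+s,\sym^2u_j)\Gamma(s)X^s\,ds.
\end{equation}
Move the line to $\mathrm{Re}\,s=-1/2$. The pole at $s=0$ contributes $L(1,\sym^2u_j)$, and by \eqref{convexity} the new integral is $O(T^{1/2+\eps}X^{-1/2})$. By \eqref{bn} the terms with $n>T^{1+2\delta}$ total $O(T^{-1})$. Hence \eqref{weight} yields
\begin{equation}\label{one}
1\ =\ \frac{\omega_j}{2}\left(P_j+Q_j+R_j+O(T^{-\delta/2+\eps})\right),
\end{equation}
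where $P_j$, $Q_j$ and $R_j$ are the sums of $b_n\lambda_j(n^2)$ over the ranges
\begin{equation}
n\le T^{\delta},\qquad T^{\delta}<n\le T^{1-\delta},\qquad T^{1-\delta}<n\le T^{1+2\delta}
\end{equation}
respectively. Multiply \eqref{one} by $\epsilon_j^ah_t(t_j)$ and sum over $j$. The $P_j$ give the stated main term. By \eqref{hlocal} and \eqref{mass} the $O$-term contributes $O(T^{1-\delta/2+\eps})$.

To treat $Q_j$ and $R_j$, split their ranges into $O(\log T)$ blocks $\mathcal{U}\subset(U,2U]$. In each block the indices $n^2$ are at most $4U^2$, and $\sum_{n\in\mathcal U}b_n^2\ll1/U$. So for $K\asymp T$, Theorem \ref{sieve} gives
\begin{equation}
\sum_{K\le t_j\le K+\Delta}\omega_j\Big|\sum_{n\in\mathcal{U}}b_n\lambda_j(n^2)\Big|^2\ \ll\ T^{\eps}\left(\frac{T\Delta}{U}+U\right).
\end{equation}
We use this with $\Delta=1$ for $Q_j$, and with $\Delta=K\in\{T/2,T,2T\}$ for $R_j$. The result is
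\begin{equation}\label{QR}
\sum_{K\le t_j\le K+1}\omega_j|Q_j|^2\ \ll\ T^{1-\delta+\eps},\qquad\sum_{T/2\le t_j\le3T}\omega_j|R_j|^2\ \ll\ T^{1+2\delta+\eps}.
\end{equation}
By Cauchy--Schwarz and \eqref{mass}, the sum of $\omega_j|Q_j|$ over a unit interval is $O(T^{1-\delta/2+\eps})$. By \eqref{hlocal} the same bound holds for the total contribution of the $Q_j$.

The $R_j$ contribute $O(W(v))$, where
\begin{equation}
W(v)\ :=\ \sum_{T/2\le t_j\le3T}\frac{\omega_j|R_j|}{(1+|t_j-v|)^2}.
\end{equation}
Cauchy--Schwarz, \eqref{mass} and \eqref{QR} now give
\begin{equation}
\sum_vW(v)^2\ \ll\ T^{1+\eps}\sum_{T/2\le t_j\le3T}\omega_j|R_j|^2\sum_v\frac1{(1+|t_j-v|)^2}\ \ll\ T^{2+2\delta+\eps},
\end{equation}
as required.
\end{proof}

The Kloosterman terms that arise from Lemma \ref{removal} are
\begin{equation}\label{Kdef}
\mathcal{K}_a(n;t)\ :=\ \sum_{c\ge1}\frac{S(n^2,(-1)^a;c)}{c}\,B_a\left(\frac{4\pi n}{c};t\right),
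\end{equation}
where
\begin{equation}\label{Bdef}
B_a(x;t)\ :=\ \intii J^{(a)}_{2ir}(x)\frac{rh_t(r)}{\cosh(\pi r)}\,dr.
\end{equation}
The remaining ingredient of Theorem \ref{main} is the following estimate.

\begin{prop}\label{meansquare}
Uniformly for $1\le n\le T^{\delta}$ and $a\in\{0,1\}$,
\begin{equation}
\sum_v\ \sup_{t\in I_v}|\mathcal{K}_a(n;t)|^2\ \ll\ T^{\eta/2+2\delta}(\log T)^4.
\end{equation}
\end{prop}

\section{Handling the Kloosterman terms}

In this section we prove Proposition \ref{meansquare}. We split the sum over $c$ at
\begin{equation}
C\ :=\ T^{\eta/2-1+2\delta},
\end{equation}
and note that $T\le C\le T^3$.

\subsection{Discarding the large moduli}

We push the contour in \eqref{Bdef} into the lower half-plane, past zeros of $\cosh(\pi r)$. The same shift is made, for a different weight, in \cite[\S3.1]{AM}.

\begin{lem}\label{small}
For each integer $M\ge1$, and for $0<x\le1$ and $t\in[T,2T]$,
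\begin{equation}
B_a(x;t)\ \ll_M\ T^{1/2}\left(xT^{\eta/2-1}\right)^{2M}+xT^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Write $r=u-iy$ with $0\le y\le M$, so that $2ir=2y+2iu$. We have $|\Gamma(k+1+2ir)|\ge|\Gamma(1+2ir)|$ for all $k\ge0$. Hence \eqref{series} and Stirling's formula give
\begin{equation}\label{Jbound}
J^{(a)}_{2ir}(x)\ \ll\ \frac{x^{2y}}{|\Gamma(1+2y+2iu)|}\ \ll_M\ x^{2y}e^{\pi|u|}(1+|u|)^{-1/2-2y}.
\end{equation}
Together with \eqref{hbound}, this shows that the integrand in \eqref{Bdef} decays rapidly as $|u|\to\infty$ in the strip. We may therefore move the contour to $\mathrm{Im}\,r=-M$.

We cross simple poles at $r=-i(l-1/2)$ for $1\le l\le M$. By \eqref{hbound} and \eqref{Jbound} each residue is $O(x^{2l-1}T^{\eta M-A})$, which is $O(xT^{-1})$ for $A$ large. On the new line $|\cosh(\pi r)|=\cosh(\pi u)$. For $A$ large in terms of $M$, the integral there is
\begin{equation}
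\ll\ x^{2M}T^{\eta M}\intii(1+|u|)^{1/2-2M}\left(1+\big||u|-t\big|\right)^{-A}du\ \ll\ x^{2M}T^{\eta M+1/2-2M}.
\end{equation}
This is the first term in the lemma.
\end{proof}

Suppose that $n\le T^{\delta}$ and $c>C$. Then $x=4\pi n/c$ satisfies $x\le1$ and $xT^{\eta/2-1}\le4\pi T^{-\delta}C/c$. Fix $M\ge2/\delta$. By Lemma \ref{small} and \eqref{weil}, the moduli $c>C$ contribute to \eqref{Kdef} an amount
\begin{equation}\label{tail}
\ll\ \sum_{c>C}\frac{\tau(c)}{\sqrt c}\left(T^{1/2-2\delta M}\Big(\frac Cc\Big)^{2M}+\frac1c\right)\ \ll\ T^{1/2-2\delta M}C+1\ \ll\ 1.
\end{equation}

\subsection{Averaging the small moduli over the windows}

For $c\le C$ we keep the contour on the real line. Define the Dirichlet polynomials
\begin{equation}
Z_k(r)\ :=\ \sum_{c\le C}\frac{S(n^2,(-1)^a;c)}{c^{1+2k+2ir}}\qquad(k\ge0).
\end{equation}
They depend on $n$, $a$ and $T$, but not on $t$.

\begin{lem}\label{local}
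For $n\le T^{\delta}$ and $t\in I_v$,
\begin{equation}
\mathcal{K}_a(n;t)\ \ll\ 1+T^{1/2}\sum_{k\ge0}\frac1{k!}\int_{T/2}^{3T}\frac{|Z_k(r)|}{(1+|r-v|)^2}\,dr.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{tail} it is enough to treat $c\le C$. We first remove the range $|r|\notin[T/2,3T]$ from \eqref{Bdef}. This range is symmetric and $h_t$ is even, so on it we may replace $J^{(a)}_{2ir}$ by $\frac12(J^{(a)}_{2ir}-J^{(a)}_{-2ir})$. For real $r$ and $x>0$ we have (see \cite[\S\S6.21--6.22]{Wa})
\begin{equation}
J^{(a)}_{2ir}(x)-J^{(a)}_{-2ir}(x)\ =\ \frac{4\sinh(\pi r)}{\pi i}\int_0^\infty\cos(xf_a(w))\cos(2rw)\,dw,
\end{equation}
where $f_0=\cosh$ and $f_1=\sinh$. Estimate the part $w\le1$ trivially and integrate the rest by parts once. This shows that the last integral is $O(1+(1+|r|)/x)$. Here $x=4\pi n/c\ge T^{-3}$, so by \eqref{hfar} the range in question contributes $O(1)$ to \eqref{Kdef} after summing over $c\le C$.

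On the remaining compact range we insert the series \eqref{series}. This gives
\begin{equation}\label{expanded}
\mathcal{K}_a(n;t)\ =\ \sum_{k\ge0}\frac{(-1)^{(a+1)k}}{k!}\int_{T/2\le|r|\le3T}\frac{(2\pi n)^{2k+2ir}\,r\,h_t(r)Z_k(r)}{\Gamma(k+1+2ir)\cosh(\pi r)}\,dr+O(1).
\end{equation}
From $|\Gamma(1+2ir)|^2=2\pi r/\sinh(2\pi r)$ and $|\Gamma(k+1+2ir)|\ge|2r|^k|\Gamma(1+2ir)|$ we get, on this range,
\begin{equation}
\left|\frac{r}{\Gamma(k+1+2ir)\cosh(\pi r)}\right|\ \le\ \left(\frac{r\tanh(\pi r)}{\pi}\right)^{1/2}|2r|^{-k}\ \le\ T^{1/2-k}.
\end{equation}
Moreover $(2\pi n)^2\le T$ for large $T$, and $|Z_k(-r)|=|Z_k(r)|$ because Kloosterman sums are real. The lemma follows from \eqref{expanded} and \eqref{hlocal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{meansquare}]
Square the bound of Lemma \ref{local}, apply Cauchy--Schwarz in $k$ and $r$, and sum over $v$. Since $\sum_v(1+|r-v|)^{-2}\ll1$, we obtain
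\begin{equation}
\sum_v\ \sup_{t\in I_v}|\mathcal{K}_a(n;t)|^2\ \ll\ T+T\sum_{k\ge0}\frac1{k!}\int_0^{3T}|Z_k(r)|^2\,dr.
\end{equation}
The mean value theorem of Montgomery and Vaughan \cite{MV} states that
\begin{equation}
\int_0^U\Big|\sum_c\alpha_cc^{-iu}\Big|^2du\ =\ \sum_c|\alpha_c|^2\left(U+O(c)\right).
\end{equation}
With \eqref{weil} it gives, uniformly in $k$,
\begin{equation}
\int_0^{3T}|Z_k(r)|^2\,dr\ \ll\ \sum_{c\le C}\frac{\tau(c)^2}{c}(T+c)\ \ll\ C(\log T)^4.
\end{equation}
As $TC=T^{\eta/2+2\delta}$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{kuznetsov}, with $m=n^2$ and $h=h_t$, to each inner sum in Lemma \ref{removal}. The diagonal term occurs only for $a=0$ and $n=1$. Since $\phi$ is Schwartz,
\begin{equation}
\intii r\tanh(\pi r)h_t(r)\,dr\ =\ \frac{4\pi t}{\log T}\,\widehat\phi(0)+O(1).
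\end{equation}
By \eqref{bn} the diagonal therefore contributes
\begin{equation}
\frac{b_1}{2\pi^2}\left(\frac{4\pi t}{\log T}\,\widehat\phi(0)+O(1)\right)\ =\ \frac{\pi t}{3\log T}\,\widehat\phi(0)+O(T^{1/2}).
\end{equation}
The continuous spectrum contributes $O(T^{\eps})$, because $|\tau_{ir}(n^2)|\le\tau(n^2)$ and $|\zeta(1+2ir)|^{-1}\ll\log(2+|r|)$. Thus, for $t\in I_v$,
\begin{equation}\label{final}
\Sigma_a(t)\ =\ \mathbf{1}_{a=0}\,\frac{\pi t}{3\log T}\,\widehat\phi(0)+O\left(T^{1-\delta/3}+V(v)\right),
\end{equation}
where
\begin{equation}
V(v)\ :=\ W(v)+\sum_{a\in\{0,1\}}\ \sum_{n\le T^{\delta}}\frac1n\ \sup_{t\in I_v}|\mathcal{K}_a(n;t)|.
\end{equation}
Lemma \ref{removal}, Proposition \ref{meansquare} and the triangle inequality in $\ell^2$ give, since $\eta\ge4$,
\begin{equation}
\sum_vV(v)^2\ \ll\ T^{\eta/2+2\delta+\eps}.
\end{equation}
Let $\mathcal{E}_T$ be the union of the intervals $[v,v+1]$ with $V(v)>T^{1-\delta/3}$. Their number is
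\begin{equation}
\ll\ T^{\eta/2-2+8\delta/3+\eps}\ \ll\ T^{\eta/2-2+3\delta}.
\end{equation}
For $t\notin\mathcal{E}_T$ the theorem now follows from \eqref{final} and \eqref{parity}.
\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

We first turn Theorem \ref{main} into a bound on multiplicities, by the standard Fej\'er kernel argument. Let $0<\eta'<\eta$. Choose $g$ with $\widehat g$ real, even, smooth and supported in $(-\eta/2,\eta/2)$, and put $\phi=g^2$. Then $\phi\ge0$ on $\R$, $\supp(\widehat\phi)\subset(-\eta,\eta)$, and
\begin{equation}
\frac{\phi(0)}{\widehat\phi(0)}\ =\ \frac{\left(\int\widehat g\right)^2}{\int\widehat g^{\,2}}.
\end{equation}
This ratio tends to $\eta$ as $\widehat g$ tends in $L^2$ to the indicator function of $(-\eta/2,\eta/2)$, so we may assume that it exceeds $\eta'$. By positivity $m^{\pm}(t)\phi(0)\le D^{\pm}(t;\phi,T)$. Hence, for large $T$,
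\begin{equation}\label{mbound}
m^{\pm}(t)\ \le\ \frac{\pi t}{6\eta'\log T}\qquad\text{for all } t\in[T,2T]\setminus\mathcal{E}_T.
\end{equation}
We also note that, by \eqref{weyl}, each unit interval of $\mathcal{E}_T$ contains $O(T\log T)$ of the $t_j$.

\begin{proof}[Proof of Corollary \ref{distinct}]
Put $H=T^{\theta}$. Take $4\le\eta<4+2\theta$, and take $\delta$ so small that $\eta/2-2+3\delta<\theta$. Let $\mathcal{J}$ be the set of $j$ of the given parity with $t_j\in[T,T+H]$. By \eqref{weyl} and partial summation,
\begin{equation}
\sum_{j\in\mathcal{J}}\frac1{t_j}\ =\ \frac H{12}+O(\log T).
\end{equation}
The $t_j$ in $\mathcal{E}_T$ contribute $O(T^{\eta/2-2+3\delta}\log T)=o(H)$ to this sum. By \eqref{mbound}, the number of distinct parameters is
\begin{equation}
\sum_{j\in\mathcal{J}}\frac1{m^{\pm}(t_j)}\ \ge\ \frac{6\eta'\log T}{\pi}\sum_{j\in\mathcal{J},\ t_j\notin\mathcal{E}_T}\frac1{t_j}\ =\ \left(\frac{\eta'}{2\pi}+o(1)\right)H\log T.
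\end{equation}
We may take $\eta'$ as close to $4+2\theta$ as we wish, which proves the first claim. For the second, take $\theta=1$ and sum over dyadic intervals.
\end{proof}

\begin{proof}[Proof of Corollary \ref{multiplicity}]
We have $4\le\pi/(3\kappa)<6$. Choose $\eta'$ and $\eta$ with
\begin{equation}
\frac{\pi}{3\kappa}\ <\ \eta'\ <\ \eta\ <\ \min\left(6,\ \frac{\pi}{3\kappa}+\eps\right),
\end{equation}
and let $\delta=\eps/10$. By \eqref{mbound}, for large $T$ every $t\in[T,2T]$ with $m(t)\ge\kappa t/\log t$ lies in $\mathcal{E}_T$. Each unit interval of $\mathcal{E}_T$ contains $O(\log^2T)$ such $t$. Their number in $[T,2T]$ is thus $O(T^{\pi/(6\kappa)-2+\eps})$, and summing over dyadic intervals gives the first claim.

By \eqref{weyl} these parameters account for $O(T^{\pi/(6\kappa)-1+\eps}\log T)$ forms. This is $o(T^2)$ for small $\eps$, because $\kappa>\pi/18$. Letting $\kappa$ decrease slowly to $\pi/18$ gives the second claim.
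\end{proof}

\begin{proof}[Proof of Corollary \ref{gaps}]
We have $4\le2\pi/\beta<6$. Choose $\eta$ with $2\pi/\beta<\eta<\min(6,2\pi/\beta+\eps)$, then $w$ with $1/(2\eta)<w<\beta/(4\pi)$, and let $\delta=\eps/10$. For $\widehat g$ real, even, smooth and supported in $(-\eta/2,\eta/2)$, Plancherel's theorem gives
\begin{equation}
\frac{\int x^2g(x)^2\,dx}{\int g(x)^2\,dx}\ =\ \frac1{4\pi^2}\,\frac{\int(\widehat g\,')^2}{\int\widehat g^{\,2}}.
\end{equation}
This tends to $1/(2\eta)^2$ as $\widehat g$ tends to $\cos(\pi\xi/\eta)\mathbf{1}_{|\xi|\le\eta/2}$ in the Sobolev space $H^1(\R)$. So we can choose $g$ such that $\phi(x):=(w^2-x^2)g(x)^2$ has $\widehat\phi(0)>0$. Also $\supp(\widehat\phi)\subset(-\eta,\eta)$, and $\phi(x)\le0$ for $|x|\ge w$.

By Theorem \ref{main}, $D^{\pm}(t;\phi,T)>0$ for large $T$ and $t\in[T,2T]\setminus\mathcal{E}_T$. Every such $t$ is therefore within $2\pi w/\log T$ of a spectral parameter of each parity. To a gap as in the corollary attach the point $t=t'+\beta/(2\log t')$. Its distance from every parameter of the given parity is at least $\beta/(2\log t')$. Since $\beta/2>2\pi w$, for large $T$ those attached points that lie in $[T,2T]$ belong to $\mathcal{E}_T$. They are spaced $\gg1/\log T$ apart, so there are $O(T^{\eta/2-2+3\delta}\log T)$ of them. Summing over dyadic intervals completes the proof.
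\end{proof}

\end{document}
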